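# A short proof that hyperbolic-by-cyclic groups are relatively hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmani and Krishna proved that the mapping torus of an automorphism of a torsion-free hyperbolic group is hyperbolic relative to the suspensions of its maximal polynomially growing subgroups. We give a new proof from two ingredients: a gluing argument for invariant trees, and a direct proof of a linear isoperimetric inequality for an expanding train track map. The existence, finiteness, malnormality and quasiconvexity of the polynomially growing subgroups follow as consequences.

## 1. Introduction

Let $G$ be a torsion-free hyperbolic group, let $\alpha\in\operatorname{Aut}(G)$, and let $\Gamma=G\rtimes_\alpha\langle t\rangle$, where $tgt^{-1}=\alpha(g)$. Write $|g|$ for word length in $G$, and $\|g\|$ for the least length of a conjugate of $g$.

An element $g$ *grows polynomially* if $\|\alpha^n(g)\|$ is bounded by a polynomial in $n\ge0$. A subgroup grows polynomially if all its elements do. If $k>0$ is least such that $\alpha^k(A)=h^{-1}Ah$ for some $h\in G$, the *suspension* of the subgroup $A$ is $\langle A,ht^k\rangle$.

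**Theorem** (Dahmani–Krishna [DK]). *There is a finite, possibly empty, malnormal family $A_1,\dots,A_m$ of nontrivial quasiconvex subgroups of $G$ with the following properties.*

1. *The conjugates of the $A_i$ are exactly the nontrivial maximal polynomially growing subgroups.*
2. *If $g\neq1$ is not conjugate into any $A_i$, then $\|\alpha^n(g)\|$ grows at least exponentially.*
3. *$\Gamma$ is hyperbolic relative to the conjugates of the suspensions of the $A_i$.*

### Previous work

The surface case is due to Thurston [T1, T2], and the atoroidal free case to Brinkmann [Br]. Gautero and Lustig treated one-ended groups [GL1] and formulated the theorem for free groups [GL2], where complete proofs were given by Ghosh [Gh] and Dahmani–Li [DL]. Coulon, Hilion, Horbez and Levitt [CHHL] have since obtained much finer results on growth, and refer to [DK] for (3).

To my knowledge, [DK] together with [DL] is the only proof of the full theorem. It constructs the $A_i$ by one induction and proves (3) by another. Each induction has four cases: one-ended groups, $H_1*H_2$, $H*\mathbb Z$, and expanding train tracks. The last case is imported from [DL]. It uses a limit $\mathbb R$-tree, bounds on its branch points and point stabilizers, growth estimates for both $\alpha$ and $\alpha^{-1}$, and a relative combination theorem based on flaring. Quasi-isometry invariance of relative hyperbolicity is used to return from a power of $\alpha$ to $\alpha$.

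### What is new

The theorem is not new; the proof is. It uses no result of [DK] or [DL].

* **The $A_i$ are not constructed in advance.** We show only that $\Gamma$ is hyperbolic relative to *some* subgroups of polynomial type, and identify them at the end. One short gluing argument (§3) then replaces the separate analyses of $H_1*H_2$, $H*\mathbb Z$ and the JSJ tree.
* **The expanding case is proved directly** (§§4–5). We bound the relative length of a path by a multiple of $u+b$, where the train track map expands $u$ and a fixed iterate halves $b$. Summing two geometric series gives a linear isoperimetric inequality. None of the tools listed above for this case is needed.

Beyond basic facts on free products and relatively hyperbolic groups, we quote the existence of train tracks for free products, the JSJ decomposition, and Thurston's theorems for closed surfaces. The earlier proof uses all three as well.

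Several ideas are borrowed. The gluing of fine graphs is that of Bigdely–Wise [BW, Theorem 1.4]. The pseudometric $u$ is standard [GJLL]. Lemmas 4.1 and 4.2 are versions of known facts about Nielsen paths [BFH, Lu], and we include proofs. The chords of §5 are the usual $t$-corridors, used in the spirit of [BF].

## 2. Preliminaries

All ambient groups are finitely generated and torsion-free, and $H_x$ denotes the stabilizer of $x$ in $H$. A *circuit* is an embedded loop. A graph is *fine* if each edge lies in finitely many circuits of each length.

We use Bowditch's definition [Bo2] in the following form. A group $H$ is *hyperbolic relative to an $H$-set $W$* if it acts on a connected fine hyperbolic graph, with trivial edge stabilizers and finite quotient, whose vertex set is the union of $W$ and some free orbits. The peripheral subgroups are the nontrivial $H_w$. Adding finitely many free orbits to $W$, or deleting free orbits, changes nothing.

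In this situation the following facts are standard.

**(R1)** Each $H_w$ is finitely generated and undistorted, and $H_w\cap H_{w'}=1$ for $w\ne w'$ [O1].

**(R2)** Call $g\neq1$ *loxodromic* if it fixes no point of $W$. Then $g$ lies in a maximal cyclic subgroup $E$, which is the centralizer of every nontrivial power of $g$, and $H$ is hyperbolic relative to $W\sqcup H/E$ [O2]. A nontrivial subgroup without loxodromic elements fixes a point of $W$ [Tu, Bo2].

**(R3)** If $W'\to W$ is equivariant and each $H_w$ is hyperbolic relative to the fibre over $w$, then $H$ is hyperbolic relative to $W'$ [DS, Corollary 1.14].

We also use the isoperimetric criterion [MP].

**(R4)** Let $H$ act on a connected graph with trivial edge stabilizers and finite quotient. Fix finitely many orbits of loops, called *relators*. The *area* of a loop is the least number of relators, with signs, whose sum equals the loop as a 1-chain. If circuits of length $n$ have area $O(n)$, then so do all loops of length $n$, and $H$ is hyperbolic relative to the vertex set.

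### Good mapping tori

A *mapping torus of $G$* is a group $\Gamma$ with a nonzero homomorphism $\chi:\Gamma\to\mathbb Z$ whose kernel is the finitely generated group $G$. If $\Gamma$ acts on a set with finitely many $G$-orbits, then $\chi(\Gamma_x)\ne0$ for every $x$. So $\Gamma_x$ is a mapping torus of $G_x$ whenever $G_x$ is finitely generated.

For $s,s'\in\Gamma$ with $\chi(s)=\chi(s')>0$, write $s\approx s'$ if $|s^ns'^{-n}|$ is polynomially bounded for $n\geq 0$. This is an equivalence relation. Call $P\le\Gamma$ *polynomial* if $\chi(P)\ne0$ and $s\approx s'$ for all $s,s'\in P$ with $\chi(s)=\chi(s')>0$. A polynomial subgroup of a sub-mapping torus of $\Gamma$ is also polynomial in $\Gamma$.

For $a\in G$, the relation $s\approx asa^{-1}$ says exactly that $|s^nas^{-n}|$ is polynomially bounded.

**Lemma 2.1.** *If some $s\in P$ with $\chi(s)>0$ satisfies $s\approx asa^{-1}$ for all $a\in P\cap G$, then $P$ is polynomial.*

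*Proof.* Let $k=\chi(s)$, and let $s_1,s_2\in P$ have $\chi(s_1)=\chi(s_2)=j>0$. Write $s_1^k=as^j$. Then $s_1^{kn}s^{-jn}=\prod_{i=0}^{n-1}s^{ji}as^{-ji}$, so $s_1^k\approx s^j$. Likewise $s_2^k\approx s^j$. Since $x\mapsto s_1xs_2^{-1}$ is a Lipschitz map of $G$, the relation $s_1^k\approx s_2^k$ gives $s_1\approx s_2$. ∎

**Definition.** A mapping torus $\Gamma$ of $G$ is *good* if there is a $\Gamma$-set $W$ with polynomial stabilizers such that both $\Gamma$ and $G$ are hyperbolic relative to $W$.

If $\Gamma$ itself is polynomial, it is good, with $W$ a point. This covers $G=1$ and $G=\mathbb Z$. We will show that every mapping torus of a torsion-free hyperbolic group is good.

## 3. Invariant trees

**Proposition 3.1.** *Let a mapping torus $\Gamma$ of $G$ act on a tree $S$, with $G\backslash S$ finite and every edge group $G_e$ trivial or infinite cyclic. If every vertex group $\Gamma_v$ is good, then $\Gamma$ is good.*

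*Proof.* Subdivide to remove inversions. The new vertices have $G_v$ trivial or cyclic, so the hypotheses persist. Choose, equivariantly, sets $W_v$ showing that the $\Gamma_v$ are good.

We may assume that $\Gamma_e$ fixes a point of $W_v$ whenever $v$ is an endpoint of $e$. Indeed, if $G_e\cong\mathbb Z$, then $\Gamma_e$ is virtually $\mathbb Z^2$ and fixes a point by (R2). If $G_e=1$ and the cyclic group $\Gamma_e$ fixes no point, use (R2) to add the orbit $\Gamma_v/E$ to $W_v$, where $E\supseteq\Gamma_e$ is maximal cyclic. Since $E\cap G=1$, the group $E$ is polynomial and we have added only finitely many free $G_v$-orbits. Finitely many such steps suffice.

For each edge $e=vv'$, identify the unique fixed points of $\Gamma_e$ in $W_v$ and $W_{v'}$. Let $W$ be the resulting quotient of $\bigsqcup W_v$. Make the same identifications in an equivariant family of fine hyperbolic graphs for the groups $\Gamma_v$. Since $S$ is a tree, these graphs embed in the result and are glued at cut points in a tree-like pattern. Every circuit lies in one of them, and they have finitely many isomorphism types. The result is therefore fine and hyperbolic, so $\Gamma$ is hyperbolic relative to $W$. The same argument applies to $G$.

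It remains to show that each $\Gamma_w$ is polynomial. Choose $k>0$ lying in $\chi(\Gamma_e)$ for all edges $e$ and in $\chi(\Gamma_x)$ for all $x\in\bigsqcup W_v$. Consider the elements of $\chi^{-1}(k)$ that fix some point of the class $w$. Those fixing the same point are equivalent, because its stabilizer is polynomial. Two points identified across an edge $e$ are fixed by a common such element, taken in $\Gamma_e$. Hence all these elements are equivalent. If $s$ is one of them and $a\in G_w$, then $asa^{-1}$ is another. Apply Lemma 2.1. ∎

## 4. Train tracks

We use the Bestvina–Handel theorem [BH] for free products ([FM, Theorem 8.18], [Ly]). Applied to a maximal proper $\alpha$-invariant free factor system, it gives the following.

**Train track theorem.** *Let $G$ be a nontrivial free product and $\alpha\in\operatorname{Aut}(G)$. There are a simplicial metric $G$-tree $(T,d)$ and a map $f:T\to T$ such that:*

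* *$G\backslash T$ is finite, edge stabilizers are trivial, and the nontrivial vertex stabilizers are proper free factors, permuted by $\alpha$;*
* *$f$ sends vertices to vertices, and $f(gx)=\alpha(g)f(x)$;*
* *every $f^n$ embeds every edge, stretching it uniformly by $\lambda^n$, where $\lambda\ge1$ is the Perron–Frobenius eigenvalue of the transition matrix, which is irreducible.*

**Throughout §§4–5 we assume $\lambda>1$.** An *edge path* is a segment of $T$ whose endpoints are vertices. We write $f_\#[x,y]=[fx,fy]$.

**Periodic vertices.** Let $V$ be the set of vertices whose $G$-orbit is $f$-periodic. The map $f$ permutes the vertices with nontrivial stabilizer, so they lie in $V$. It also maps each periodic free orbit bijectively onto another. Thus $f$ is a bijection of $V$, and $\Gamma=G\rtimes_\alpha\langle t\rangle$ acts on $V$, with $t$ acting as $f$. Points outside $V$ have finite valence. For each vertex $p$ there is a unique $\bar p\in V$ with $f^n\bar p=f^np$ for large $n$. The map $p\mapsto\bar p$ is $G$-equivariant, so $d(p,\bar p)$ is bounded.

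**Legal turns.** A *turn* is a pair of distinct directions at a point. It is *illegal* if an iterate of $f$ identifies the two directions, and *legal* otherwise. A segment is *legal* if all its turns are. Then $f^n$ stretches it by $\lambda^n$ onto a legal segment.

No iterate of $f$ identifies two directions in the same $G$-orbit, because edge stabilizers are trivial. Hence *each direction belongs to finitely many illegal turns*.

**Bounded cancellation.** The map $f$ is a quasi-isometry, since any Lipschitz representative of $\alpha^{-1}$ is a coarse inverse. So $d(fy,[fx,fz])$ is uniformly bounded for $y\in[x,z]$. As $f$ is $\lambda$-Lipschitz, summing a geometric series gives a constant $B$ with
$$d(f^ny,[f^nx,f^nz])\le B\lambda^n\qquad\text{for all } y\in[x,z],\ n\ge0. \tag{1}$$

### Nielsen arcs

Let $\sigma$ be a segment with exactly one illegal turn, parametrized by arclength with that turn at $0$. Put
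$$r_n=\max\{s\geq 0: f^n\sigma(s)=f^n\sigma(-s)\}.$$
Thus $f^n$ folds the two legs of $\sigma$ together exactly up to distance $r_n$. The sequence $r_n$ is nondecreasing, and by (1) its limit $r$ satisfies $0<r\le B$. Call $\sigma[-r,r]$ the *core* of $\sigma$.

If $f^n$ identifies the endpoints of the core, then $f^n_\#\sigma$ is legal. If no iterate does, call the core *persistent*. Two facts follow from the definition.

* If $\kappa$ is a persistent core, so is $f_\#\kappa$, and its end directions are the images of those of $\kappa$.
* A persistent core is the core of every segment that contains it and has just one illegal turn. In particular, two persistent cores that lie in one segment and have the same illegal turn are equal.

**Lemma 4.1.** *Edge paths with exactly one illegal turn have finitely many $G$-orbits of cores.*

*Proof.* Discard the edges of $\sigma$ that meet the core in at most a point. Boundedly many edges remain. We choose them in order of distance from $\sigma(0)$, and show that each step has finitely many options.

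For $0\le s<r$, the outward directions at $\sigma(s)$ and $\sigma(-s)$ are identified by an iterate of $f$. So each determines the other up to finitely many choices. For $s=0$ there are finitely many $G$-orbits of choices for the first direction. For $s>0$ the distinct points $\sigma(\pm s)$ are identified by an iterate, so they are not both in $V$. One of them therefore has finite valence. ∎

Thus $f_\#$ acts on the finite set of $G$-orbits of persistent cores. A *Nielsen arc* is a persistent core whose orbit is periodic. It has length at most $2B$.

Subdivide $T$ at the endpoints of Nielsen arcs. These form finitely many orbits, permuted by $f$, so the preceding discussion and Lemma 4.1 apply to the subdivided tree. The Nielsen arcs are unchanged, and their endpoints now lie in $V$. As $f$ is bijective on $V$, *the map $f_\#$ permutes the Nielsen arcs*.

Call an edge path *clean* if it is a concatenation of edges and Nielsen arcs with legal turns at all junctions. (Such paths are also called pseudo-legal.) If $\sigma$ is clean, so is $f_\#\sigma$, and its arcs are the images of the arcs of $\sigma$. Any Nielsen arc contained in a clean path is one of its arcs, since it shares its illegal turn with one of them.

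**Lemma 4.2.** *There is $M\geq 1$ such that, for every edge path $\sigma$, the path $f^M_\#\sigma$ is clean or has fewer illegal turns than $\sigma$.*

*Proof.* By Lemma 4.1, distinct endpoints of cores of edge paths are at distance at least some $\varepsilon>0$. Choose $M$ so that every such core has $r-r_M<\varepsilon/2$ and is sent by $f^M_\#$ to a point or a Nielsen arc.

Cut $\sigma$ at its $k$ illegal turns into legal paths $\sigma_0,\dots,\sigma_k$, and let $\kappa_i$ be the core of $\sigma_{i-1}\sigma_i$. If some $\kappa_i$ is not persistent, then $f^M_\#(\sigma_{i-1}\sigma_i)$ is legal. If some $\kappa_i\cap\kappa_{i+1}$ is nondegenerate, it has length at least $\varepsilon$, so $f^M\sigma_i\subset f^M\sigma_{i-1}\cup f^M\sigma_{i+1}$. In both cases $f^M_\#\sigma$ is covered by $k$ legal segments, so it has fewer than $k$ illegal turns.

Otherwise $\sigma$ is a concatenation of legal segments and persistent cores with legal junctions, and $f^M_\#\sigma$ is clean. ∎

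The next lemma is the key point. Its bound does not depend on how many Nielsen arcs the paths contain.

**Lemma 4.3.** *If $[x,y]$ and $[x,z]$ are clean, then $f^{3M}_\#[y,z]$ is clean.*

*Proof.* Let $\rho$ be the first Nielsen arc of $[x,y]$ that is not contained in $[x,z]$, and let $y'$ be its endpoint farther from $x$. If there is no such arc, put $y'=y$. Define $z'$ symmetrically. Then $[y',z']$ has at most three illegal turns: one in each chosen arc, and one at the median of $x,y,z$. By Lemma 4.2, $f^n_\#[y',z']$ is clean for $n=3M$. The paths $f^n_\#[y,y']$ and $f^n_\#[z',z]$ are clean too.

Suppose $y'\ne y$. We claim that $f^ny'\notin f^n_\#[x,z]$. Otherwise $f^n_\#\rho$ lies in this clean path, so it equals $f^n_\#\rho'$ for an arc $\rho'$ of $[x,z]$. Then $\rho=\rho'$, contrary to the choice of $\rho$.

So $f^n_\#[y,z]$ passes through $f^ny'$ and makes the same legal turn there as $f^n_\#[x,y]$. The same holds for $z'$. Hence $f^n_\#[y,z]$ is the concatenation of the three clean paths above, with legal junctions. ∎

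### An expanding quantity and a contracting quantity

Define a $G$-invariant pseudometric on $T$ by the nonincreasing limit
$$u(x,y)=\lim_{n\to\infty}\lambda^{-n}d(f^nx,f^ny).$$
For vertices $x,y$, let $b(x,y)$ be the least $b\ge0$ for which there are vertices $x=x_0,\dots,x_{b+1}=y$ with every $[x_i,x_{i+1}]$ clean.

We regard $u$ and $b$ as functions of the edge path $\sigma=[x,y]$. If $\sigma$ is clean, $u(\sigma)$ is its length outside its Nielsen arcs. The definition of $u$, and Lemma 4.3 applied to consecutive pairs of clean paths, give
$$u(f_\#\sigma)=\lambda\, u(\sigma),\qquad b(f^{3M}_\#\sigma)\le\tfrac12\, b(\sigma). \tag{2}$$

Both quantities are almost additive. If $\sigma$ is cut into edge paths $\sigma_1,\dots,\sigma_k$, then
$$u(\sigma)\le\sum u(\sigma_i)\le u(\sigma)+2Bk,\qquad b(\sigma)-k\le\sum b(\sigma_i)\le5b(\sigma)+5k. \tag{3}$$
The lower bounds are clear, and the upper bound for $u$ follows from (1). For $b$, note that $\sigma$ is covered by $b(\sigma)+1$ clean paths. So the $\sigma_i$ can be cut into a total of at most $b(\sigma)+k$ edge paths, each contained in a clean path. Each of these is a concatenation of at most five clean paths: a clean middle part, and at most two legal paths at each end.

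Call vertices $x,y$ *equivalent* if $u(x,y)=0$, and let $W$ be the set of classes. Every class meets $V$, since $p$ is equivalent to $\bar p$. By (2), the action of $\Gamma$ on $V$ descends to $W$.

Let $Y$ be the $G$-graph obtained from $T$ by identifying equivalent vertices. Let $D(\sigma)$ be the combinatorial distance in $Y$ between the endpoints of $\sigma$. Then
$$D(\sigma)=O\big(u(\sigma)+b(\sigma)\big). \tag{4}$$
Indeed, $D=O(u)$ for clean paths, since Nielsen arcs become loops in $Y$. If $b(\sigma)\ge1$, cut $\sigma$ as above into at most $5b(\sigma)+5$ clean paths and apply (3).

**Lemma 4.4.** *If $x,y\in V$ are equivalent, then $[x,y]$ is a clean concatenation of Nielsen arcs.*

*Proof.* By (2), for large $n$ the path $f^n_\#[x,y]$ has $b=0$ and $u=0$. So it is a clean concatenation of Nielsen arcs. Pull these arcs back by the bijection $f^n_\#$. As $f$ is injective on $V$, we obtain a chain of Nielsen arcs from $x$ to $y$. Its junctions map to legal turns, so they are legal turns. ∎

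## 5. The isoperimetric inequality

**Proposition 5.1.** *Both $G$ and $\Gamma$ are hyperbolic relative to $W$.*

We need an elementary fact about trees.

**Lemma 5.2.** *The sides of a closed polygon in $T$ made of $k$ edge paths can be cut into at most $4k$ edge paths, matched in pairs, so that matched pieces are the same segment traversed in opposite directions.*

*Proof.* This is clear for $k\le2$. Otherwise let $x,y,z$ be consecutive corners, with median $c$. Apply induction to the polygon with $y$ omitted. Cut the piece of $[x,z]$ containing $c$, and its partner, at $c$. Then add the pair $[c,y],[y,c]$. ∎

We discard degenerate pieces, so that matched pieces lie on different sides.

### Proof of Proposition 5.1 for $G$

We apply (R4) to $Y$. The relators are the images of the Nielsen arcs and of the segments $[p,\bar p]$.

Take a circuit of length $n$ in $Y$, whose edges come from edges $[p_i,q_i]$ of $T$. Join $q_i$ to $p_{i+1}$ by the three segments $[q_i,\bar q_i]$, $\nu_i=[\bar q_i,\bar p_{i+1}]$ and $[\bar p_{i+1},p_{i+1}]$. This gives a $4n$-gon in $T$ whose sides, other than the $\nu_i$, have bounded length.

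By Lemma 4.4, each $\nu_i$ is a clean concatenation of Nielsen arcs. Two different $\nu_i$ overlap in length at most $4B$. Otherwise they would share a Nielsen arc, and the circuit would repeat a vertex. So all pieces given by Lemma 5.2 have bounded length, and the polygon has length $O(n)$.

The polygon is zero as a 1-chain, and its image in $Y$ is the circuit plus $O(n)$ relators. So the circuit has area $O(n)$. ∎

### Proof of Proposition 5.1 for $\Gamma$

Let $K$ be the $\Gamma$-graph with vertex set $W$ formed by edge-disjoint copies $t^{-k}Y$ of $Y$, for $k\in\mathbb Z$. The group $\Gamma$ acts freely on its edges, with finitely many orbits.

An edge $e$ of $Y$ has the same endpoints as the path $t^{-1}f(e)$ in $t^{-1}Y$. As relators, take the $\Gamma$-translates of the loops so formed and of the relators of $Y$. The new relators let us *push* an edge of $t^{-k}Y$ to a path of bounded length in $t^{-k-1}Y$.

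Put $L=9M$ and $F=f^L$. By (2), $F_\#$ multiplies $u$ by $\lambda^L$ and divides $b$ by at least $8$. Call $t^{-kL}Y$ *level $k$*. For $x,y\in V$ write $[x,y]_k=[t^{kL}x,t^{kL}y]\subset T$.

By pushing each edge fewer than $L$ times and splitting the resulting loop into circuits, we reduce to a circuit each of whose edges lies in some level. Let its $n$ vertices be represented by pairwise inequivalent $x_1,\dots,x_n\in V$, and let the edge from $x_i$ to $x_{i+1}$ lie in level $k_i$.

Call $[x_i,x_{i+1}]_{k_i}$ an *outer side*. Its endpoints are equivalent to $\bar p$ and $\bar q$ for some edge $[p,q]$ of $T$. By Lemma 4.4, *$u$ and $b$ are uniformly bounded on outer sides*.

**Step 1: chords.** Draw the circuit as the boundary of a disc with corners $x_i$. At the corner $x_i$ the level changes from $k_{i-1}$ to $k_i$. Place there, in order, one *mark* for each unit step. A step between levels $k$ and $k+1$ has *height* $k$, and is either ascending or descending.

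Join the marks in pairs by disjoint chords, each joining an ascending and a descending mark of the same height. This can be done by repeatedly joining adjacent marks of opposite types. Each complementary region then has a well-defined level.

A chord of height $k$ joins distinct corners $x_i,x_j$. Its *bottom* is $[x_i,x_j]_k$, and its *top* is $[x_i,x_j]_{k+1}$, the $F_\#$-image of its bottom. **Choose the chords to minimize the total $d$-length of their bottoms.**

For each chord, take a geodesic in level $k$ between its ends and push it to level $k+1$. The number of relators used and the lengths of both paths are $O(D(\text{bottom}))$. What remains of the circuit is one loop for each region, lying in a single level. These loops have linear area, by the result for $Y$. Hence
$$\text{Area}=O\Big(n+\sum_{\text{chords}}D(\text{bottom})\Big).$$

The chords joining a given pair of corners are parallel and have consecutive heights. Call such a family a *band*. Bands are noncrossing sides or diagonals of an $n$-gon, so there are at most $2n$ of them. For a band $\beta$, let $\beta^-$ be the bottom of its lowest chord and $\beta^+$ the top of its highest chord. Going up a band, $u$ increases geometrically and $b$ decreases geometrically. So (4) gives
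$$\text{Area}=O\Big(n+\sum_\beta u(\beta^+)+\sum_\beta b(\beta^-)\Big). \tag{5}$$

**Step 2: matching.** Each region outside the bands, read at its own level, gives a closed polygon in $T$. The sides of these polygons are the outer sides, the bottoms $\beta^-$ and the tops $\beta^+$, each occurring once. There are at most $5n$ sides in all, and Lemma 5.2 cuts them into $O(n)$ matched pieces.

*Claim: a piece matched between two bottoms, or between two tops, has length at most $2B\lambda^L$.*

Let the region have level $k$, and let the two sides be $[x,y]_k$ and $[x',y']_k$, oriented along its boundary. The corresponding chords have the same height $j\in\{k-1,k\}$. The marks at $x$ and $x'$ leave level $k$, while those at $y$ and $y'$ enter it. So we may replace these two chords by chords from $y$ to $x'$ and from $y'$ to $x$, drawn inside the region.

If $[y,x']_j$ and $[y',x]_j$ were disjoint, this replacement would reduce the total length of the bottoms by twice the distance between them. So they meet. By (1), $[y,x']_k$ and $[y',x]_k$ are then within distance $2B\lambda^L$. A segment traversed in opposite directions by $[x,y]_k$ and $[x',y']_k$ separates these two segments. This proves the claim.

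**Step 3: summation.** Apart from $O(n)$ pieces of bounded length, pieces of bottoms are matched with pieces of tops or outer sides, and pieces of tops with pieces of bottoms or outer sides. So (3) and (2) give
$$\sum b(\beta^-)\le5\sum b(\beta^+)+O(n)\le\tfrac58\sum b(\beta^-)+O(n),$$
$$\sum u(\beta^+)\le\sum u(\beta^-)+O(n)\le\lambda^{-L}\sum u(\beta^+)+O(n).$$
Both sums in (5) are therefore $O(n)$, and (R4) applies. ∎

### The stabilizers

**Lemma 5.3.** *If $\Gamma_x$ is good for every $x\in V$, then $\Gamma_w$ is good for every $w\in W$.*

*Proof.* The group $G_w$ is finitely generated, by Proposition 5.1 and (R1). Let $C=w\cap V$, and let $\widehat C$ be its convex hull in $T$. An interior point of a Nielsen arc has positive $u$-distance from the endpoints, because the legs are legal. So by Lemma 4.4, two distinct points of $C$ are joined by a Nielsen arc exactly when no point of $C$ lies between them.

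Call the frontier in $\widehat C$ of a component of $\widehat C\setminus C$ a *block*. The blocks are then the maximal subsets of $C$, with at least two points, whose points are pairwise joined by Nielsen arcs. Hence $\Gamma_w$ permutes them. Joining each block to each of its points gives a tree $S$ on which $\Gamma_w$ acts.

There are finitely many $G$-orbits of Nielsen arcs, and an element of $G$ taking a point of $C$ into $C$ lies in $G_w$. So $G_w\backslash S$ is finite.

All arcs from a given point of a block to the other points of that block begin with the same edge of $T$. Thus $G_w$ acts on $S$ with trivial edge stabilizers. An edge of $T$ lies in only finitely many Nielsen arcs, so blocks are finite, and their stabilizers in $G_w$ are finite, hence trivial. Each vertex stabilizer of $S$ in $\Gamma_w$ is therefore a mapping torus of the trivial group or some $\Gamma_x$ with $x\in C$. Apply Proposition 3.1. ∎

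## 6. Proof of the theorem

**Proposition 6.1.** *Every mapping torus $\Gamma$ of a torsion-free hyperbolic group $G$ is good.*

*Proof.* **Free products.** Suppose that $G$ is a nontrivial free product and that all mapping tori of its proper free factors are good. Take a train track map $f:T\to T$.

If $\lambda=1$, the transition matrix is a permutation matrix. Then $f$ permutes the edges of $T$, so it is an automorphism. Thus $\Gamma$ acts on $T$ and is good by Proposition 3.1. If $\lambda>1$, then $\Gamma$ is good by Proposition 5.1, Lemma 5.3 and (R3), the last applied to both $\Gamma$ and $G$.

By Grushko's theorem, proper free factors have smaller rank. Induction on rank now proves the proposition for free groups. With Stallings' theorem, it also reduces the general case to one-ended $G$.

**One-ended groups.** Suppose first that $G$ is not a closed surface group. We use the canonical JSJ tree [Bo1, Le], which may be a point. It is a $G$-tree with finite quotient and cyclic edge groups, and the action extends to $\operatorname{Aut}(G)$. Each vertex group $G_v$ is finitely generated and is either free or rigid. In the rigid case, the stabilizer of $v$ in $\operatorname{Aut}(G)$ has finite image in $\operatorname{Out}(G_v)$.

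Thus $\Gamma$ acts on this tree. If $G_v$ is free, we have already shown that $\Gamma_v$ is good. If $G_v$ is rigid, some $s\in\Gamma_v$ with $\chi(s)>0$ centralizes $G_v$, so $\Gamma_v$ is polynomial by Lemma 2.1. Proposition 3.1 applies.

If $G$ is a closed surface group, then $\alpha$ is periodic, reducible or pseudo-Anosov [T1]. In the first case $\Gamma$ is polynomial. In the second, $\Gamma$ acts on the tree dual to an invariant multicurve; the groups $G_v$ are free, and Proposition 3.1 applies. In the third, $\Gamma$ is hyperbolic [T2, BF], and we take $W=\emptyset$. ∎

Now let $\Gamma=G\rtimes_\alpha\langle t\rangle$ with $\chi(t)=1$, and let $W$ be a set showing that $\Gamma$ is good. To identify its stabilizers we use the following known fact [D, Proposition 1.3], whose proof we include.

**Lemma 6.2.** *If $g\in G$ is loxodromic, then $\|\alpha^n(g)\|$ grows at least exponentially.*

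*Proof.* Take a sufficiently large finite generating set $X$ of $\Gamma$ containing the generators of $G$. Let $\widehat\Gamma$ be the Cayley graph for $X$ together with representatives of the peripheral subgroups. By [O1], $\widehat\Gamma$ is hyperbolic and $k\mapsto g^k$ is a quasigeodesic in it. By [O1, Theorem 3.26], each vertex on a side of a geodesic triangle in $\widehat\Gamma$ is within bounded *$X$-distance* of a vertex on another side. Since $\chi$ is Lipschitz for the $X$-distance, repeated bisection of a word for $h\in G\setminus\{1\}$ gives
$$|\chi(z)-\chi(x)|=O(1+\log|h|)\quad\text{for every vertex $z$ of a geodesic $[x,xh]$ in $\widehat\Gamma$}. \tag{6}$$

Let $\ell=\|\alpha^n(g)\|$, and allow constants to depend on $g$. Choose $x\in\Gamma$ with $\chi(x)=-n$ and $|x^{-1}gx|=\ell$. In $\widehat\Gamma$ the element $g$ moves $x$ by at most $\ell$, so $x$ is within $O(\ell)$ of $\langle g\rangle$. Multiplying $x$ on the left by a power of $g$, we may assume that it is within $O(\ell)$ of $1$.

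Consider the geodesic quadrilateral $1,x,g^kx,g^k$. For a suitable $k=O(\ell)$, a middle vertex $z$ of $[1,g^k]$ is far from $[1,x]$ and $[g^k,g^kx]$. It is therefore within bounded $X$-distance of a vertex $z'$ of $[x,g^kx]$. By (6), both $|\chi(z)|$ and $|\chi(z')+n|$ are $O(1+\log\ell)$. Hence $n=O(1+\log\ell)$. ∎

**Proof of the Theorem.** Delete from $W$ the points with $G_w=1$. Their stabilizers in $\Gamma$ are cyclic, hence hyperbolic relative to $\emptyset$. By (R3), $\Gamma$ and $G$ remain hyperbolic relative to $W$.

Let $A_1,\dots,A_m$ be the groups $G_w$ for representatives $w$ of $G\backslash W$. By (R1), they form a malnormal family of undistorted, hence quasiconvex, subgroups of $G$. Lemma 6.2 gives (2).

Let $a\in G_w$, and choose $s\in\Gamma_w$ with $\chi(s)=k>0$. Then $\alpha^{kn}(a)$ is conjugate in $G$ to $s^nas^{-n}$, whose length is polynomially bounded. Since $\alpha$ is Lipschitz, $G_w$ grows polynomially. Conversely, a nontrivial polynomially growing subgroup has no loxodromic element, by Lemma 6.2. By (R2) it lies in some $G_w$. Distinct $G_w$ intersect trivially, so this gives (1).

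Finally, $w$ is the only point of $W$ fixed by $G_w$, so $\Gamma_w$ is the normalizer of $G_w$ in $\Gamma$. It is generated by $G_w$ and a normalizing element $ht^k$ with $k>0$ least. So $\Gamma_w$ is the suspension of $G_w$, which gives (3). ∎
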